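\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\R{{\mathfrak R}}
\def\U{{\mathbf U}}
\def\LL{{\mathbf L}}
\def\A{{\mathbf A}}
\def\PP{{\mathbf P}}
\def\GG{{\mathbf G}}
\def\HH{{\mathbf H}}
\def\Sz{\mathbf{Sz}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\Gal{\mathrm{Gal}}
\def\Perm{\mathrm{Perm}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\fchar{\mathrm{char}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\GU{\mathrm{GU}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\Spin{\mathrm{Spin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\title[Hyperelliptic jacobians and $\U_3(q)$]
{Hyperelliptic jacobians and $\U_3(q)$:\\ characteristic two and odd $q$}
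\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $K$ be a field with $\fchar(K)\ne2$, let $f\in K[x]$ be a separable
polynomial of degree $n\ge5$, and let $J(C_f)$ be the jacobian of
$$C_f:y^2=f(x).$$
Zarhin \cite{Z1} discovered that a large Galois group $\Gal(f)$ forces the
ring $\End(J(C_f))$ of geometric endomorphisms to be $\Z$. After the
symmetric and alternating groups he treated $\LL_2(2^m)$ and the Suzuki
groups \cite{Z2}, and then the groups $\U_3(q)=\mathrm{PSU}_3(\F_q)$.
Theorem 2.1 of \cite{Z3} says that if $q=2^m>2$, $n=q^3+1$ and $\Gal(f)$
contains $\U_3(q)$, then either $\End(J(C_f))=\Z$ or $J(C_f)$ is
supersingular.\footnote{In the arXiv version the statement has
$n=2^{3m+1}+1$, a misprint for the value $2^{3m}+1$ used in the
introduction and the proof.} He ruled out the supersingular case in
\cite{Z4}. The resulting theorem, the best one on these endomorphism rings
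that we know of in the literature, has two restrictions: $\fchar(K)\ne2$,
and $q$ is even.

In this paper we remove the first restriction. We also show that the
second one can be dropped in characteristic $2$, but not in general. In
characteristic $2$ the hyperelliptic curves of least genus that are
branched at the roots of $f$ are the curves $y^2+f(x)y=h(x)$ of genus
$n-1$. We prove that their jacobians have endomorphism ring $\Z$, for every
$h$, whenever $n\ge13$ and $\Gal(f)$ contains \emph{any} doubly transitive
simple group. For all the groups $\U_3(q)$ we prove in addition that the
$\ell$-adic Galois images are as large as possible. In the other
direction, for each odd $q$ we give an explicit curve $C_f$ with
$n=q^3+1$ and $\Gal(f)\supset\U_3(q)$ whose jacobian is neither simple nor
supersingular. For $q=3$ such curves exist even over $\Q$.

The status of the implication ``$\Gal(f)$ contains $\U_3(q)$, doubly
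transitive of degree $q^3+1$ $\Longrightarrow\End=\Z$'' is thus as follows.

\medskip
\begin{center}
\begin{tabular}{l|l|l}
 & $\fchar(K)=2$ & $\fchar(K)\ne2$\\ \hline
$q>2$ even & true (Theorem \ref{main1}) & true \cite{Z3,Z4}\\
$q=3$ & true (Theorem \ref{main1}) & false (Theorem \ref{main3})\\
$q\ge5$ odd & true (Theorem \ref{main1}) &
false if $\fchar(K)\mid q$ (Theorem \ref{main3})
\end{tabular}
\end{center}
\medskip

\noindent We do not settle the remaining case, in which $q\ge5$ is odd and
the characteristic is $0$ or prime to $2q$.

As in \cite{Z2,Z3}, we study Galois-stable algebras of operators on
$2$-power torsion. In characteristic $2$ the points of order $2$ form the
whole sum-zero submodule of the permutation module, even when $n$ is even,
and this module has only scalar endomorphisms. It need not be simple, so
we work with its $2$-adic lifts. The role of supersingular jacobians is
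taken by those isogenous to a power of an ordinary elliptic curve, and we
exclude them with the Torelli theorem. The counterexamples come from
Taylor's unitary two-graph \cite{Taylor}, whose adjacency operator we
realize as a correspondence on $C_f$.

\section{Main results}
\label{mainr}

We write $K_a$ for an algebraic closure of $K$ and put
$\Gal(K)=\Aut(K_a/K)$. Endomorphisms and isogenies of abelian varieties
are taken over $K_a$. For a separable $f\in K[x]$ of degree $n$ we regard
$\Gal(f)$ as a group of permutations of the set $\R$ of roots of $f$.

Suppose that $\fchar(K)=2$. Call $h\in K[x]$ \emph{admissible} if
$\deg h\le2n$ and $f'^2h+h'^2$ is prime to $f$; for instance, $h=1$ is
admissible. The second condition says that
$$C_{f,h}:y^2+f(x)y=h(x)$$
is smooth. Its smooth completion has genus $g=n-1$, and $x$ is a double
cover branched exactly over $\R$. Over $K_a$, every ordinary hyperelliptic
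curve has such an equation.

\begin{thm}
\label{main1}
Let $\fchar(K)=2$ and $n\ge13$. Suppose that $\Gal(f)$ contains a doubly
transitive simple subgroup $G$. Then $\End(J(C_{f,h}))=\Z$ for every
admissible $h$. In particular, this holds for $G=\U_3(q)$ and $n=q^3+1$,
where $q>2$ is any prime power.
\end{thm}

If $q\ne5$ then $\U_3(q)$ has no proper subgroup of index less than
$q^3+1$, and each of its faithful actions on $q^3+1$ points is doubly
transitive. So for $q=2^m$ our hypothesis on $f$ is exactly that of
\cite{Z3}.

\begin{thm}
\label{main2}
In Theorem \ref{main1}, suppose that $K$ is finitely generated, and that
either $G=\U_3(q)$ or $n$ is even. Then for each odd prime $\ell$ the
image of $\Gal(K)$ is open in $\GSp(V_\ell(J(C_{f,h})))$.
\end{thm}

By the invariant theory of the symplectic group, it follows as in
\cite{Z5} that the Tate classes on all powers of $J(C_{f,h})$ are
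generated by divisor classes. So the Tate conjecture holds for these
powers.

\begin{thm}
\label{main3}
In each of the following cases $f$ is separable of degree $q^3+1$, the
group $\Gal(f)$ contains a doubly transitive $\U_3(q)$, and $J(C_f)$ is
neither absolutely simple nor supersingular.
\begin{enumerate}
\item[(i)] $q$ is a power of an odd prime $p$, $K=\F_p(t)$ and
$$f=x^{q^3+1}-x^{q^2-q+1}+tx+1.$$
Here $J(C_f)$ is isogenous to a product of abelian varieties of dimensions
$q(q-1)/2$ and $(q-1)(q^2+1)/2$.
\item[(ii)] $q=3$, $K=k(t)$ for a field $k$ with $\fchar(k)\ne2,3$, and
\begin{align*}
f={}&(x^6-6x^5-435x^4-308x^3+15x^2+66x+19)^4\\
&\quad\cdot(x^4+20x^3+114x^2+68x+13)\\
&+2^23^9\,t\,(x^2+4x+1)^{12}(2x+1).
\end{align*}
\item[(iii)] $q=3$, $K=\Q$, and $f$ is as in {\rm(ii)}, for infinitely
many $t\in\Q$.
\end{enumerate}
\end{thm}

Quadrinomials with unitary Galois groups, of the kind in (i), go back to
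Abhyankar \cite{Abh}. The polynomial in (ii) is due to Malle and Matzat
\cite[p.~412]{MM}; we take it from \cite[\S2.4]{Rob}.

\begin{rems}
Let $\fchar(K)=2$.
\begin{enumerate}
\item[(i)] By Lemma \ref{quad}, Theorems \ref{main1} and \ref{main2} apply
to the curves
$$y^2+(x^{q^3+1}+x^{q^2-q+1}+tx+1)y=1$$
over $\F_2(t)$, for all $q=2^m>2$.
\item[(ii)] Theorem \ref{main1} does not extend to all double covers
branched over $\R$. The curve $y^2+y=1/f(x)^3$ maps onto the elliptic
curve $y^2+y=z^3$.
\item[(iii)] Some bound on $n$ is needed. The generic polynomial
$f=x^8+t_1x^4+t_2x^2+t_3x+t_4$ has Galois group $\mathrm{AGL}_3(\F_2)$,
which contains a doubly transitive $\LL_2(7)$. But $C_{f,1}$ is preserved
by eight translations of $x$, so its jacobian has endomorphisms outside
$\Z$.
\end{enumerate}
\end{rems}

The three theorems are proved in \S\ref{pf1}, \S\ref{pf2} and \S\ref{pf3}.

\section{Permutation groups, permutation modules and their lifts}
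\label{permute}

Let $B$ be a set of $n\ge13$ elements and $G\subset\Perm(B)$ a doubly
transitive simple group. Write $\pi(s)$ for the number of fixed points of
$s\in G$. By the classification of finite simple groups \cite{Cam}, $G$ is
one of the following:
\begin{itemize}
\item $\A_n$; or $\LL_d(q)=\mathrm{PSL}_d(\F_q)$ with $n=(q^d-1)/(q-1)$;
\item $\U_3(q)$ or ${}^2G_2(q)$ with $n=q^3+1$; or $\Sz(q)$ with $n=q^2+1$;
\item $\Sp_{2d}(\F_2)$ with $d\ge3$, acting on the $n=2^{d-1}(2^d\pm1)$
quadratic forms of one type;
\item $\A_7$, $M_{22}$, $M_{23}$, $M_{24}$, $HS$, $Co_3$ with
$n=15,22,23,24,176,276$.
\end{itemize}
Let $M_B$ be the $G$-module of functions $B\to\F_2$ with sum zero. It has
dimension $n-1$ and Brauer character $\pi-1$.

\begin{lem}
\label{comm}
$\End_G(M_B)=\F_2$.
\end{lem}

\begin{proof}
Let $b\in B$. As a $G_b$-module, $M_B$ is the transitive permutation
module on $B\setminus\{b\}$. So evaluation at $b$ is the only nonzero
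$G_b$-invariant linear form on $M_B$. Hence a $G$-endomorphism multiplies
the value at $b$ by a constant, which by transitivity does not depend on
$b$.
\end{proof}

\begin{lem}
\label{facts}
\begin{enumerate}
\item[(a)] No proper subgroup of $G$ has index dividing $n-1$, except for
$\A_6\subset\A_7$ with $n=15$.
\item[(b)] Some $s\in G$ of odd order has $\pi(s)-1=\pm1$.
\item[(c)] If $G$ is not of Lie type in characteristic $2$, then each
nontrivial representation of $G$ over $\bar\F_2$ has dimension greater
than $\sqrt{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The least index of a proper subgroup is $n$, unless $G$ is $\A_7$,
$\LL_4(2)$, $\U_3(5)$, $HS$ or $\Sp_{2d}(\F_2)$; see \cite[\S5.2]{KL},
\cite[Ch.~4]{Wilson} and \cite{Atlas}. In the first four groups the
maximal subgroups of index less than $n$ have index $7$, $8$, $50$, $100$
respectively, while $n-1=14,14,125,175$. In $\Sp_{2d}(\F_2)$ the number
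$n-1$ is odd. A proper subgroup of odd index lies in a parabolic subgroup,
so its index is at least $2^{2d}-1>n$.

(b) In $\A_n$ take a permutation of cycle type $(n)$ or $(n-3,3)$. The
group $\LL_d(q)$ meets a Singer cycle of $\PGL_d(\F_q)$ in a cyclic group
$S$ of order $n/(d,q-1)$ that acts freely on $B$. By Zsigmondy's theorem
$S$ has a nontrivial element of odd order, unless $d=2$ and $q+1$ is a
power of $2$. In that case take a diagonal element of order $(q-1)/2$.
In $\Sp_{2d}(\F_2)$ take an element of order $2^d\pm1$ that has no nonzero
fixed vector and preserves a form of the other type; it fixes no second
form. For each remaining group some odd prime divides $n$ but not
$\#(G_b)$. It is a divisor of $(q^2-q+1)/(3,q+1)$ for $\U_3(q)$ and
${}^2G_2(q)$, a divisor of $q^2+1$ for $\Sz(q)$, and $5,11,23,11,23$ for
$\A_7,M_{22},M_{23},HS,Co_3$. The one exception is $M_{24}$, which has an
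element of cycle type $(21,3)$.

(c) For $\A_n$ the dimension is at least $n-2$. For odd $q$ it is at least
$(q-1)/2$ for $\LL_2(q)$, at least $q^{d-1}-1$ for $\LL_d(q)$ with
$d\ge3$, and at least $q(q-1)$ for $\U_3(q)$ and ${}^2G_2(q)$; see
\cite{LS} and \cite[\S5.3]{KL}. For the last six groups of the list the
least dimensions are $4,10,11,11,20,22$ \cite{AtlasB,Jansen}.
\end{proof}

The following device is standard; compare \cite{FT,EZ}.

\begin{defn}
A surjection of a profinite group $\Gamma$ onto $G$ is a \emph{minimal
cover} if no proper closed subgroup of $\Gamma$ maps onto $G$. A
\emph{lift} of $M_B$ is a continuous representation
$\rho:\Gamma\to\Aut(T)$ on a free $\Z_2$-module with $T/2T\cong M_B$. We
put $V=T\otimes\Q_2$.
\end{defn}

\begin{rems}
\label{min}
\begin{enumerate}
\item[(i)] By Zorn's lemma, a profinite group that maps onto $G$ has a
closed subgroup $\Gamma$ that is a minimal cover. Every proper closed
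normal subgroup of $\Gamma$ lies in $N=\ker(\Gamma\to G)$. So every
nontrivial quotient of $\Gamma$ maps onto $G$. In particular, $\Gamma$ is
topologically perfect.
\item[(ii)] If $\Gamma$ acts transitively on a set of $r>1$ elements, then
$G$ has a proper subgroup of index dividing $r$.
\item[(iii)] The group $\rho(\Gamma)$ is an extension of $G$ by a pro-$2$
group. Let $\Delta$ be any such extension, acting continuously on a vector
space over a finite extension of $\Q_2$. The semisimplified reduction of
this space is a $G$-module, which we call its \emph{reduction}. Its Brauer
character is given by the traces of the elements of odd order of $\Delta$.
\item[(iv)] By Lemma \ref{comm}, $\End_\Gamma(V)=\Q_2$.
\item[(v)] For $G=\Sz(q)$ and $G=\U_3(2^m)$, Zarhin proved that $M_B$ is
\emph{very simple}: the only unital subalgebras of $\End(M_B)$ normalized
by $G$ are $\F_2$ and $\End(M_B)$ \cite{Z2,Z3,Z4}. Intersecting with
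$\End(T)$ and reducing modulo $2$, we see that the only unital subalgebras
of $\End(V)$ normalized by $\Gamma$ are then $\Q_2$ and $\End(V)$.
\end{enumerate}
\end{rems}

\begin{thm}
\label{lift}
Let $\Gamma\to G$ be a minimal cover and $T$ a lift of $M_B$. Let
$\cA\subset\End(V)$ be a semisimple unital $\Q_2$-subalgebra that is
normalized by $\Gamma$, and suppose that $\Gamma$ acts on $\cA$ through a
finite quotient. Then $\cA=\Q_2$ or $\cA=\End(V)$. If $n$ is even, then
$\Gamma$ acts on $\cA$ through $G$.
\end{thm}

\begin{proof}
\emph{Step 1: if $\cA$ is commutative then $\cA=\Q_2$.} We argue as in
\cite{Z6}. By Remark \ref{min}(iv), $\Gamma$ permutes transitively the
primitive idempotents of $\cA\otimes\bar\Q_2$. So their number divides
$n-1$. Suppose it exceeds $1$. By Remark \ref{min}(ii) and Lemma
\ref{facts}(a), $G=\A_7$ and $V\otimes\bar\Q_2$ is induced from a
two-dimensional representation of the preimage of $\A_6$. The reduction of
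this representation is trivial, because $\A_6$ does not embed in
$\GL_2(\bar\F_2)$. An element of order $5$ fixes two of the seven cosets
of $\A_6$, so its trace on $V$ is $4$. But the value of $\pi-1$ is $-1$.

Applying Step 1 to the center, we see that in general $\cA$ is central
simple. Let $r$ be its degree. Its centralizer $\cA'$ is central simple of
degree $r'=(n-1)/r$, and $\End(V)=\cA\otimes\cA'$.

\emph{Step 2: if $r$ is odd then $\Gamma$ acts on $\cA$ through $G$.}
The image of $N$ in $\Aut(\cA)=\cA^*/\Q_2^*$ is a finite $2$-group.
Suppose it is nontrivial, and let $Z\subset\cA^*$ be the preimage of its
center. Commutators in $Z$ are scalars of $2$-power order and of reduced
norm $1$, so they are trivial. Hence $Z$ spans a commutative semisimple
algebra that is normalized by $\Gamma$ and differs from $\Q_2$. This
contradicts Step 1. The last assertion of the theorem follows.

From now on suppose that $r>1$ and $r'>1$.

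\emph{Step 3: a factorization of $\pi-1$.} Let $\Delta$ be the compact
group of pairs $(u,u')\in\cA^*\times\cA'^*$ of reduced norms $1$ with
$uu'\in\rho(\Gamma)$. By the Skolem--Noether theorem,
$\rho(\Gamma)\subset\cA^*\cA'^*$. So the image of $\Delta\to\rho(\Gamma)$
contains all commutators, and is therefore everything. The kernel has
order at most $2$. Over a splitting field, $\cA$ and $\cA'$ give
representations of $\Delta$ of dimensions $r$ and $r'$. Their reductions
$X,X'$ have characteristic polynomials over $\F_2$, so they are
$\F_2[G]$-modules. Their Brauer characters satisfy
$$\chi\chi'=\pi-1.$$
Both modules are nontrivial. Otherwise Lemma \ref{facts}(b) would make
$1/r$ or $1/r'$ an algebraic integer. By Lemma \ref{facts}(c) and Remark
\ref{min}(v), only $\LL_d(q)$ with $q$ even and $\Sp_{2d}(\F_2)$ remain.

\emph{Step 4: $G=\LL_d(q)$ with $q$ even.} Here $n$ is odd, and by
symmetry we may assume that $r$ is even. Put $e=(d,q-1)$, and let $S$ be
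the cyclic group of odd order $n/e$ used in Lemma \ref{facts}(b). For
$1\ne s\in S$ the traces of $s$ on $X$ and $X'$ lie in $\F_2$ and have
product $1$, so both are $1$. The trace of the identity on $X$ is $0$.
Hence the multiplicity in $X$ of a nontrivial character
$\psi:S\to\bar\F_2^*$ is, modulo $2$, equal to
$\sum_{s\ne1}\psi(s)^{-1}=1$. Therefore $r\ge n/e-1$. Since $n>e^2$,
$$r'\le\frac{n-1}{n/e-1}<e+1.$$
So $1<r'\le e\le d$. Then $q\ge4$, and $X'$ embeds $\LL_d(q)$ in
$\GL_d(\F_2)$. The Sylow $2$-subgroups of the latter are too small for
this.

\emph{Step 5: $G=\Sp_{2d}(\F_2)$.} By Step 2, $G$ has a projective
representation of dimension $r$ in characteristic $0$. It is nontrivial by
Remark \ref{min}(iv). So $r\ge2^{d-2}(2^{d-1}-1)$ by \cite{LS}, and
$$r'<2(2^d+1)/(2^{d-1}-1)\le6.$$
Thus $X'$ embeds $G$ in $\GL_5(\F_2)$. But $27$ divides the order of $G$
and not that of $\GL_5(\F_2)$.
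\end{proof}

\section{Proof of Theorem \ref{main1}}
\label{pf1}

Put $C=C_{f,h}$ and $J=J(C)$. Let $\lambda$ be the canonical principal
polarization of $J$ and $\dagger$ its Rosati involution on
$\cE=\End(J)\otimes\Q$. After an algebraic extension of $K$ we may assume
that $\Gamma=\Gal(K)$ is a minimal cover of $G$.

Let $P_\alpha\in C(K_a)$ be the point over $\alpha\in\R$, and let $D$ be
the polar divisor of $x$. For $S\subset\R$ of even cardinality, twice the
divisor $\sum_{\alpha\in S}P_\alpha-\frac12\#(S)D$ is the divisor of
$\prod_{\alpha\in S}(x-\alpha)$. If $S$ is nonempty, this function has
nonzero differential and so is not a square. We get a
$\Gamma$-equivariant embedding $M_\R\to J(K_a)[2]$. It is bijective,
because $\dim M_\R=g$. Thus $J$ is ordinary, and
$$T=\varprojlim J(K_a)[2^i]$$
is a lift of $M_\R$.

Over $K_a$ the $2$-divisible group $J[2^\infty]$ is the product of its
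\'etale part and the Cartier dual of that part. Hence
$u\mapsto(u|_T,u^\dagger|_T)$ is an injection
\begin{equation}
\label{inj}
\End(J)\otimes\Z_2\hookrightarrow\End(J[2^\infty])
=\End(T)\times\End(T)^{\mathrm{op}}
\end{equation}
with torsion-free cokernel. Also, $\cE$ acts faithfully on $V$, since
every abelian subvariety of $J$ is ordinary. By Theorem \ref{lift}, the
image $\cA$ of $\cE\otimes\Q_2$ in $\End(V)$ is $\Q_2$ or $\End(V)$. So
the theorem follows from the next two lemmas.

\begin{lem}
If $\cA=\Q_2$ then $\End(J)=\Z$.
\end{lem}

\begin{proof}
Here $\cE$ is a field, of degree at most $2$ by \eqref{inj}. Suppose the
degree is $2$. Then \eqref{inj} shows that $\dagger$ is nontrivial and
that $\End(J)\otimes\Z_2=\Z_2\times\Z_2$. So $\End(J)$ is an imaginary
quadratic order of odd conductor in which $2$ splits. A suitable power of
one of the primes over $2$ has a generator $\varpi\in\End(J)$ that is
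invertible on $T$ and satisfies $\varpi^\dagger\varpi=2^j$ with $j>0$.
The kernel of $\varpi$ is that of the $j$th iterate of Frobenius. Both
isogenies pull the principal polarization back to $2^j\lambda$, so
$(J,\lambda)$ is isomorphic to its $j$th Frobenius twist. Its moduli point
is therefore defined over a finite field. By Tate's theorem
$\dim_\Q\cE\ge2g$, a contradiction.
\end{proof}

\begin{lem}
$\cA\ne\End(V)$.
\end{lem}

\begin{proof}
Suppose that $\cA=\End(V)$. The center $k$ of $\cE$ acts on $V$ by
scalars. So $k$ is a field on which $\Gamma$ acts trivially, and $\cE$ is
central simple of degree $g$ over $k$. A commutative semisimple subalgebra
of $\cE$ has dimension at most $2g$ over $\Q$, so $[k:\Q]\le2$.

By the Skolem--Noether theorem each $\sigma\in\Gamma$ acts on $\cE$ as
conjugation by some $u_\sigma\in\cE^*$, and
$\rho(\sigma)\in\Q_2^*u_\sigma$. The commutators
$[u_\sigma,u_\tau]=\rho([\sigma,\tau])$ generate a subgroup
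$\Delta\subset\cE^*$. It is finite modulo $k^*$ and has determinant $1$ on
$V$, so it is finite. Since $\Gamma$ is perfect, $\Delta=\rho(\Gamma)$. We
may therefore take $u_\sigma=\rho(\sigma)$.

For an odd prime $\ell$ let $\rho_\ell$ be the action of $\Gamma$ on the
Tate modules $T_\ell\subset V_\ell$ of $J$. It preserves the Weil pairing,
because $\Gamma$ is perfect. The centralizer $\cC_\ell$ of $\cE$ in
$\End(V_\ell)$ is $k\otimes\Q_\ell$ if $[k:\Q]=2$, and is a quaternion
algebra over $\Q_\ell$ if $k=\Q$. The formula
$c_\ell(\sigma)=u_\sigma^{-1}\rho_\ell(\sigma)$ defines a continuous
homomorphism $c_\ell:\Gamma\to\cC_\ell^*$.

If $c_\ell$ is nontrivial then its image maps onto $G$. This forces
$\cC_\ell=\mathrm{M}_2(\Q_\ell)$, since otherwise the compact subgroups of
$\cC_\ell^*$ are prosolvable. It also makes $G$ a section of
$\GL_2(\F_\ell)$. By Dickson's list of subgroups and the bound $n\ge13$,
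we get $G=\LL_2(\ell)$ and $g=\ell$. So $c_\ell$ is trivial for all odd
$\ell$ with at most one exception. When $c_\ell$ is trivial, $\Delta$
preserves $T_\ell$ and the Weil pairing. In particular, $u^\dagger u=1$
for all $u\in\Delta$.

We claim that $\Delta$ preserves $T_\ell$ for an exceptional $\ell$ too.
Now $n=\ell+1$ is even. By the last assertion of Theorem \ref{lift},
$\rho(N)$ consists of scalars. These have determinant $1$ and $g$ is odd,
so $\rho(N)=1$ and $\Delta=G$. Write $V_\ell=Y\otimes W$, where
$\cC_\ell=\End(Y)$ and $\cE\otimes\Q_\ell=\End(W)$. Choose lattices
$Y_0$ and $W_0$ stable under $c_\ell(\Gamma)$ and $\Delta$. The $G$-module
$W$ is absolutely simple of dimension $\ell$, so $W_0/\ell W_0$ is
absolutely simple by the Brauer--Nesbitt theorem. The perfect group
$c_\ell(\Gamma)$ maps onto $\SL_2(\F_\ell)$, and hence equals $\SL(Y_0)$
\cite[Ch.~IV, \S3.4, Lemma 3]{SerreAb}. As $\SL(Y_0)/c_\ell(N)$ is a
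quotient of $G$, the group $c_\ell(N)$ contains $-1$ and the principal
congruence subgroup of level $\ell$.

Put $\Lambda=Y_0\otimes W_0$, scaled so that $T_\ell\subset\Lambda$ and
$T_\ell\not\subset\ell\Lambda$. Let $S\ne0$ be the image of $T_\ell$ in
$\Lambda/\ell\Lambda$. The lattice $T_\ell$ is stable under $\gamma-1$ for
all $\gamma$ in the congruence subgroup. These operators, together with
the scalar $\ell$, span $\ell\,\End(Y_0)$. Moreover
$\End(Y_0)S=\Lambda/\ell\Lambda$, because $S$ is $\Gamma$-stable and
$W_0/\ell W_0$ is simple. By Nakayama's lemma, $\ell\Lambda\subset T_\ell$.

The group $\SL(Y_0)\times\Delta$ preserves the Weil pairing and is
irreducible on $\Lambda/\ell\Lambda$. So the dual of $\Lambda$ is
$\ell^j\Lambda$ for some $j$. As $T_\ell$ is self-dual, we have
$\ell^j\Lambda\subset T_\ell$ and $\ell^{j-1}\Lambda\not\subset T_\ell$,
whence $j=0$ or $1$. If $j=1$ then $S$ has odd dimension $\ell$. An
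element of $N$ that acts as $-1$ then has determinant $-1$ on $S$, which
is impossible since $\Gamma$ is perfect. Thus $j=0$ and $T_\ell=\Lambda$.
This proves the claim.

If $u\in\Delta$, then $u$ and $u^\dagger=u^{-1}$ preserve $T$, so $u$ is
also an automorphism of $J[2^\infty]$. Hence
$\Delta\subset\Aut(J,\lambda)$. By the Torelli theorem, every automorphism
of $(J,\lambda)$ is induced, up to sign, by an automorphism of $C$ over
$K_a$ \cite{SerreT}. Looking at the action on $J(K_a)[2]=M_\R$, we see
that each permutation in $G$ is induced by an automorphism of $C$.

Suppose that such an automorphism fixes two of the points $P_\alpha$. Move
them to $x=0$ and $x=\infty$, so that it acts by $x\mapsto cx$. Over $K_a$
the curve has an equation $y^2+y=r(x)$ in which $r$ has simple poles at
the branch points and no other poles. The function $r(cx)-r(x)$ has the
form $w^2+w$ with $w\in K_a(x)$. Its poles are at most simple, so it is
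constant. Comparing residues at $0$ gives $c=1$. Thus $G$ is sharply
doubly transitive. It is then a Frobenius group, and cannot be simple.
\end{proof}

\section{Proof of Theorem \ref{main2}}
\label{pf2}

We use Serre's Frobenius tori \cite{SerreR} and minuscule weights, as in
\cite{ZW,Pink}. The additional point is to compare the $\ell$-adic
monodromy group with the monodromy group of the module $V$ of \S\ref{pf1}.

We may assume that $\Gal(f)=G$. The field $K$ is infinite, since $G$ is
not cyclic. By Hilbert's irreducibility theorem we can specialize $K$ to a
global field without changing $\Gal(f)$, and this can only shrink the
$\ell$-adic image. So let $K$ be global. Let $\GG$ and $\HH$ be the
identity components of the Zariski closures of the images of $\Gal(K)$ in
$\GL(V_\ell)$ and $\GL(V)$. By the theorem of Zarhin and Mori
\cite[Ch.~XII]{MB}, $V_\ell$ is a semisimple $\GG$-module with commutant
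$\End(J)\otimes\Q_\ell$. So it is absolutely simple, by Theorem
\ref{main1}. It suffices to prove that $\GG\supset\Sp_{2g}$. Indeed, a
linear Lie algebra has the same derived algebra as its algebraic hull, and
the cyclotomic character has infinite image.

\emph{Step 1: Frobenius eigenvalues.} Take a place of good ordinary
reduction. Let $\Phi\subset\bar\Q^*$ be the group generated by the $2g$
Frobenius eigenvalues, and let $\Omega$ be the family of their images in
$\Phi\otimes\Q$. Each place of $\bar\Q$ over $2$ gives a normalized
valuation $\mu:\Phi\otimes\Q\to\Q$, which takes each of the values $0$ and
$1$ exactly $g$ times on $\Omega$. These linear forms are conjugate under
$\Gal(\Q)$. They span the dual space, because an algebraic unit whose
complex absolute values are all equal is a root of unity. For one of these
forms, the subfamily $\Omega^0$ on which it vanishes consists of the
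eigenvalues on $V$.

The space of linear relations among the members of $\Omega$ is thus
determined by a set of vectors in $\{0,1\}^{2g}$, so there are only
finitely many possibilities for it. Also, the roots of unity in $\Phi$
have bounded order. Consider the Frobenius elements lying in $\GG$ and
$\HH$. Those for which $\Omega$ or $\Omega^0$ has more relations than the
weights of $\GG$ or $\HH$ lie in proper closed subsets of these groups. By
the Chebotarev theorem we may therefore choose the place so that $\Omega$
is identified with the family of weights of $\GG$ on $V_\ell$, and
$\Omega^0$ with that of $\HH$ on $V$.

Over $\bar\Q_\ell$ the module $V_\ell$ is a tensor product of self-dual
simple modules $V_i$ over the simple factors of $\GG$. Accordingly
$\Omega$ is affinely isomorphic to the product of their families of
weights. A two-valued form $\mu$ is nonconstant on exactly one factor.
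Since these forms span, each factor has a cocharacter with exactly two
weights on $V_i$. By \cite[\S3]{SerreHT}, each factor is then classical
and $V_i$ is minuscule. The self-dual possibilities are
$$(A_{2j-1},\textstyle\bigwedge^j),\quad(B_r,\text{spin}),\quad
(C_r,\text{standard}),\quad(D_r,\text{standard}),\quad
(D_r,\text{half-spin}),$$
with $r$ even in the last case. All of them have even dimension.

If $n$ is even then $2g\equiv2\pmod4$, so there is only one factor. The
module $\bigwedge^j$ is symplectic only for odd $j$, and $4$ divides
$\binom{2j}{j}$ for odd $j\ge3$. So the only symplectic possibility is
$(C_g,\text{standard})$, and we are done. From now on let $G=\U_3(q)$ with
$q=2^m$, $m\ge2$. Then $g=2^{3m}$.

\emph{Step 2: the weight polytopes.} We identify a polytope with its set
of vertices. Call \emph{basic} the simplices of positive dimension, the
cross-polytopes of dimension at least $3$, and the demicubes of dimension
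at least $5$. For $2\le j\le r-2$ the number $\binom rj$ is not a power of
$2$. So if a minuscule module over a simple group has $2$-power dimension,
its weights form either a basic polytope or a cube, that is, a product of
segments.

All $2$-faces of a basic polytope are triangles. Hence a product of basic
polytopes determines its factors: two edges at a vertex belong to the same
factor if and only if a chain of triangular faces at this vertex joins
them. So $\Gal(\Q)$ permutes the basic factors of $\Omega$. It does so
transitively, since each $\mu$ is nonconstant on only one of them, and the
$\mu$ are conjugate and span. Thus
$$\Omega\cong P^k,\qquad\Omega^0\cong P^0\times P^{k-1}.$$
Here $P$ is a segment, a cross-polytope, or a demicube of even dimension
$r\ge6$. Correspondingly its face $P^0$ is a point, a simplex, or a
demicube of dimension $r-1$.

Let $\Gamma\subset\Gal(K)$ be a minimal cover of $G$. The group $\HH$ has
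$g$ distinct weights, so it spans $\End(V)$ by Remark \ref{min}(v). All
its weights are vertices of their convex hull. So $V$ is, over $\bar\Q_2$,
a tensor product of minuscule modules over the simple factors of $\HH$.
Let $d$ be the number of these factors. As $d\le3m$, Remark \ref{min}(ii)
shows that $\Gamma$ normalizes each of them. By Remark \ref{min}(v) every
$\Q_2$-simple factor of $\HH$ spans $\End(V)$, so there is only one.
Hence the $d$ geometric factors are conjugate under $\Gal(\Q_2)$, and all
basic factors of $\Omega^0$ are isomorphic.

It follows that $k=1$ or $P$ is a segment. If $\Omega$ is a
cross-polytope then $\GG\supset\Sp_{2g}$, as required. Otherwise
$\Omega^0$ is a cube of dimension $3m$ or a demicube of dimension $3m+1$.

\emph{Step 3: exclusion of spin modules.} In these two cases the simply
connected cover $\tilde\HH$ of the derived group of $\HH$ is, over
$\bar\Q_2$, one of the following:
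\begin{enumerate}
\item[(B)] $(\Spin_{2r+1})^d$ with $rd=3m$, acting by the tensor product
of the spin modules;
\item[(D)] $\Spin_{6m+2}$, acting by a half-spin module.
\end{enumerate}
The perfect group $\rho(\Gamma)$ acts on each factor by inner
automorphisms, and so lies in the derived group of $\HH$. Its preimage
$\Delta$ in $\tilde\HH(\bar\Q_2)$ is an extension of $G$ by a pro-$2$
group, and is rational over a finite extension of $\Q_2$. So Remark
\ref{min}(iii) applies to $\Delta$.

By Steinberg's tensor product theorem \cite[\S5.4]{KL}, every simple
$\bar\F_2[\SU_3(\F_q)]$-module is a tensor product of Frobenius twists of
the natural module, its dual, and the $8$-dimensional adjoint module. The
$d$ tensor factors of $V$ have simple reductions of $2$-power dimension,
so they have dimension at least $8$. Hence $d\le m$.

Let $s\in\SU_3(\F_q)$ permute an orthonormal basis cyclically. Its Brauer
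character is $0$ on the natural module and $-1$ on the adjoint one. So in
every simple module the fixed space of $s$ has at least a quarter of the
dimension. Lift the image of $s$ in $G$ to an element
$\tilde s\in\Delta$ of order $3$. Since $M_\R$ is absolutely simple of
dimension $8^m$, the trace of $\tilde s$ on $V$ is $(-1)^m$.

Let $Y$ be the direct sum of the vector representations of the factors of
$\tilde\HH$. Passing to its reduction, we see that $1$ is an eigenvalue of
$\tilde s$ on $Y$ of multiplicity at least $\frac14\dim Y$. In case (B)
the eigenvalues are $1$, taken $d$ times, and $\zeta_i^{\pm2}$ for
$1\le i\le3m$, where $\zeta_i^3=1$. Since $(6m+d)/4>d$, some $\zeta_i$ is
$1$. Then the trace $\prod(\zeta_i+\zeta_i^{-1})$ on $V$ is even. In case
(D) the eigenvalues are $\zeta_i^{\pm2}$ for $1\le i\le3m+1$. Since
$(6m+2)/4>2$, at least two $\zeta_i$ are $1$. Then the trace on $V$ is
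$\frac12\prod(\zeta_i+\zeta_i^{-1})$, which is again even. Both cases are
impossible. \qed

\section{Signed permutations and decomposable jacobians}
\label{signed}

Let $k$ be an algebraically closed field with $\fchar(k)\ne2$. Let
$\varphi\in k(x)$ be a separable rational function of degree $n$ that has
poles of odd order at $0$ and $\infty$, and $e$ further poles, all of even
order. Let $x_1,\dots,x_n$ be the roots of $\varphi(x)=u$ over $k(u)$. The
action of $\Gal(k(u))$ on the elements $\pm\sqrt{x_i}$ defines a
representation $\Theta_\varphi$ on $\Q^n$ by signed permutation matrices.

The next lemma is an instance of Katz's middle convolution \cite{Katz}.
For endomorphisms of jacobians that come from double cosets, see also
\cite{Ell}.

\begin{lem}
\label{conv}
Suppose that $\Theta_\varphi=\Theta_1\oplus\Theta_2$ over $\Q$. Then the
jacobian of the curve $C:y^2=x(\varphi(x)-t)$ over $k(t)$ is isogenous to
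a product $A_1\times A_2$ with
$$2\dim A_i=\dim\Theta_i+a_i-b_i,$$
where $a_i,b_i$ are nonnegative integers, $a_1+a_2=e$ and $b_1+b_2=e+2$.
\end{lem}

\begin{proof}
Extend the constants to an algebraic closure of $k(t)$. Let $\chi$ be the
quadratic character given by $\sqrt{u-t}$. The generic fibre of the map
$u=\varphi(x):C\to\PP^1$ consists of the points
$(x_i,\pm\sqrt{x_i}\sqrt{u-t})$. So its permutation representation is
$$\Pi\oplus(\Theta_1\otimes\chi)\oplus(\Theta_2\otimes\chi),$$
where $\Pi$ is the permutation representation on the $x_i$. The three
projectors are rational combinations of components of
$C\times_{\PP^1}C$. Hence they define idempotents in
$\End(J(C))\otimes\Q$. The isogeny factor attached to a summand $\Xi$ has
dimension $\frac12h^1(\Xi)$. Here $h^1(\Xi)$ is the dimension of
$H^1(\PP^1,j_*\Xi\otimes\Q_2)$, and $j$ is the inclusion of the generic
point. We have $h^1(\Pi)=h^1(\Theta_i)=0$, because these representations
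occur in the cover with function field generated by $\sqrt x$, which has
genus $0$.

If $\Xi$ has no invariants, the Grothendieck--Ogg--Shafarevich formula
says that $h^1(\Xi)+2\dim\Xi$ is the sum of the Artin conductor exponents
of $\Xi$. This applies to $\Theta_i$ and $\Theta_i\otimes\chi$. Their
conductors can differ only at $u=t$ and $u=\infty$. At $u=t$ the exponents
are $0$ and $\dim\Theta_i$. At $\infty$ the Swan conductors agree, since
$\chi$ is tame. With $I$ the inertia group at $\infty$, we get
$$h^1(\Theta_i\otimes\chi)
=\dim\Theta_i+\dim\Theta_i^I-\dim(\Theta_i\otimes\chi)^I.$$
Finally, $\dim\Theta_\varphi^I$ is the number of poles of $\varphi$ at
which $\sqrt x$ is unramified, namely $e$. Likewise
$\dim(\Theta_\varphi\otimes\chi)^I$ is the number of poles at which
$\sqrt{x\varphi}$ is unramified, namely $e+2$.
\end{proof}

Now let $q>2$ be a power of a prime $p$. We give $\F_{q^2}^3$ the
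Hermitian form $(a,b)=\sum a_ib_i^q$, and use the same formula when $a$
has coordinates in a larger field. For odd $q$ let $\varepsilon$ be the
quadratic character of $\F_{q^2}^*$. Let $\Theta_q$ be the
$\Q[\GU_3(\F_q)]$-module with generators $[a]$, where $a\ne0$ is
isotropic, and relations $[ca]=\varepsilon(c)[a]$. It has dimension
$q^3+1$. The following is Taylor's computation \cite{Taylor}.

\begin{lem}
\label{taylor}
For odd $q$, the module $\Theta_q$ is a direct sum of rational
representations of dimensions $q^2-q+1$ and $q(q^2-q+1)$.
\end{lem}

\begin{proof}
Put $E[a]=\sum_b\varepsilon((a,b))[b]$, where $b$ runs over
representatives of the isotropic lines not containing $a$. This operator
commutes with $\GU_3(\F_q)$. Its matrix is symmetric, with zero diagonal
and all other entries $\pm1$. So the diagonal entries of $E^2$ are $q^3$.

Let $a,b$ be isotropic with $(a,b)=1$, and let $v$ be a unit vector
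orthogonal to both. The other isotropic lines are spanned by the vectors
$wa+zv+b$ with $w\ne0$ and $w+w^q+z^{q+1}=0$. For given $w$ there is one
$z$ if $w+w^q=0$, and there are $q+1$ otherwise. Since $\varepsilon$ has
sum zero and is trivial on $\F_q^*$, the $(a,b)$ entry of $E^2$ is
$$-q\sum_{w\ne0,\ w+w^q=0}\varepsilon(w)=\pm q(q-1),$$
with a sign depending only on $q$. Thus $(E\mp q^2)(E\pm q)=0$. As $E$ has
trace $0$, its two eigenspaces have the stated dimensions.
\end{proof}

\begin{lem}
\label{quad}
Let $k=\bar\F_p$ and $F=x^{q^3+1}-x^{q^2-q+1}+ux+1$. Then $F$ is separable
over $k(u)$, and $\Gal(F)$ contains $\U_3(q)$ acting as on the isotropic
lines. If $q$ is odd and $\varphi=-(x^{q^3+1}-x^{q^2-q+1}+1)/x$, then
$\Theta_\varphi$ is the pullback of $\Theta_q$ under a homomorphism
$\Gal(k(u))\to\GU_3(\F_q)$.
\end{lem}

\begin{proof}
For $j=1,3,5$ the polynomials $H_j(v)=\sum_{i=1}^3v_i^{q^j+1}$ are
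invariant under $\GU_3(\F_q)$. Consider, over any extension of $k$, a
solution of
\begin{equation}
\label{system}
H_1(v)=0,\qquad H_3(v)=1,\qquad H_5(v)=u.
\end{equation}
Put $v'=(v_i^{q^2})$. Expanding, we find that
$$H_1(xv+v')=x,\qquad H_3(xv+v')=x^{q^3+1}+ux+1.$$

Let $0\ne a\in\F_{q^2}^3$ be isotropic. The plane $a^\perp$ is spanned by
$a$ and a unit vector $b\in\F_{q^2}^3$, and $H_j(ca+zb)=z^{q^j+1}$. So
$H_3=H_1^{q^2-q+1}$ on $a^\perp$. In particular, $(v,a)\ne0$. Since
$(v',a)=(v,a)^{q^2}$, the vector $x_av+v'$ lies in $a^\perp$ for
$$x_a=-(v,a)^{q^2-1}.$$
Hence $F(x_a)=0$.

An $\F_{q^2}$-rational line of $\PP^2$ meets the Hermitian curve $H_1=0$
only in $\F_{q^2}$-rational points, and $H_3$ vanishes at those. So $v$
satisfies no nontrivial linear equation over $\F_{q^2}$. It follows that
different isotropic lines give different $x_a$. Thus the $x_a$ are all the
roots of $F$. It also follows that $\GU_3(\F_q)$ acts freely on the
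solutions of \eqref{system}.

The first two equations of \eqref{system} define a nonempty affine curve
$Y$ over $k$. The roots of $F$ determine $v$ up to finitely many choices,
so $H_5$ has finite fibres on $Y$. For transcendental $u$ the set of
solutions over an algebraic closure of $k(u)$ is therefore finite and
nonempty. By B\'ezout's theorem its cardinality is at most
$$(q+1)(q^3+1)(q^5+1)<2q^3(q+1)(q^2-1)(q^3+1)=2\,\#(\GU_3(\F_q)).$$
So it is a single orbit. Fixing a solution $v$, we get a homomorphism
$\sigma\mapsto\gamma_\sigma$ from $\Gal(k(u))$ to $\GU_3(\F_q)$, defined
by $\sigma v=\gamma_\sigma^{-1}v$. It satisfies
$\sigma((v,a))=(v,\gamma_\sigma a)$.

The Galois orbits of solutions correspond to the irreducible components of
$Y$. The scalars of order dividing $q^3+1$ permute these components
transitively, because the Hermitian curve is irreducible. They commute
with $\GU_3(\F_q)$, which therefore acts on the components through an
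abelian group. So the perfect group $\SU_3(\F_q)$ preserves each
component, and lies in the image of $\Gal(k(u))$.

Finally, for odd $q$ the elements $z_a=\sqrt{-1}\,(v,a)^{(q^2-1)/2}$
satisfy $z_a^2=x_a$, $z_{ca}=\varepsilon(c)z_a$ and
$\sigma z_a=z_{\gamma_\sigma a}$. This proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main3}}
\label{pf3}

We first exclude supersingularity. The argument begins as in \cite{Z4}.

\begin{lem}
\label{notss}
Let $\fchar(K)=p>2$ and let $q$ be any odd prime power. If $f$ is
separable of degree $q^3+1$ and $\Gal(f)$ contains a doubly transitive
$G=\U_3(q)$, then $J=J(C_f)$ is not supersingular.
\end{lem}

\begin{proof}
Recall that $J[2]$ is the group of subsets of $\R$ of even cardinality,
taken modulo complements. Its Weil pairing is the parity of the
intersection. We may assume that $\Gal(K)$ is a minimal cover of $G$. Then
$K\supset\bar\F_p$, and the image $\Delta$ of $\Gal(K)$ on the $2$-adic
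Tate module is perfect and symplectic.

Suppose that $J$ is supersingular. It is then isogenous to an abelian
variety defined over $\bar\F_p$, so $\Delta$ is finite. By Minkowski's
lemma the kernel $Z$ of the reduction map $\Delta\to G$ is an elementary
abelian $2$-group. Its eigenspaces in $V_2(J)$ are mutually orthogonal, so
they have even dimension, and there are at most $(q^3-1)/2$ of them.

Suppose that $\Delta$ moves an eigenspace. By Remark \ref{min}(ii) and the
indices recalled in Lemma \ref{facts}(a), we have $q=5$, and the orbit
consists of $50$ planes with stabilizers mapping onto $\A_7$. This group
acts trivially on the reduction of a plane, so $J[2]$ has a trivial
composition factor. But on a Sylow $5$-subgroup the Brauer character
$\pi-2$ of $J[2]$ is the regular character minus the trivial one. This is
a contradiction.

So $Z$ is central. The Schur multiplier of $G$ has odd order $(3,q+1)$,
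whence $\Delta=G$. Take an involution $s\in G$ with $q+1$ fixed points. As
a symplectic involution in characteristic $0$, it satisfies
$\langle v,sv\rangle=\langle sv,v\rangle=0$ for all $v$. The same then
holds in $J[2]$. But if $s$ moves $\alpha$ and fixes $\beta$, the sets
$\{\alpha,\beta\}$ and $\{s\alpha,\beta\}$ have exactly one element in
common. This contradiction proves the lemma.
\end{proof}

It remains to determine the Galois groups and to decompose the jacobians.

\emph{Case} (i). The statement about $\Gal(f)$ is part of Lemma
\ref{quad}. With $\varphi$ as in that lemma, $f=x(t-\varphi(x))$. By
Lemmas \ref{quad} and \ref{taylor}, Lemma \ref{conv} applies with $e=0$.
Both $\Theta_i$ have odd dimension, so $b_1=b_2=1$. Hence
$$2\dim A_1=q^2-q,\qquad2\dim A_2=q(q^2-q+1)-1=(q-1)(q^2+1).$$

\emph{Case} (ii). We may assume that $k$ is algebraically closed. Write
$$f=2^23^9(x^2+4x+1)^{12}(2x+1)(t-\varphi(x)).$$
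We use the following facts from \cite[\S2.4]{Rob}. In characteristic $0$
the cover $u=\varphi(x)$ has monodromy group $\U_3(3).2=G_2(2)$, in its
doubly transitive action of degree $28$. It is branched over $0,1,\infty$,
with cycle types
$$4^6\,1^4,\qquad2^{12}\,1^4,\qquad12^2\,3\,1.$$
The discriminant of $f$ is $2^{576}3^{630}t^{18}(t-1)^{12}$. So the cover
has good reduction at all primes greater than $3$, and has the same group
and the same cycle types over $k$.

The group $G_2(2)\subset\Sp_6(\F_2)=W(E_7)^+$ acts on the $28$ lines
spanned by the minimal vectors of the dual of the $E_7$ lattice, and this
is its action of degree $28$ \cite{Atlas}. Its action on the vectors
themselves gives a signed permutation representation $\Theta_0$. This maps
onto the reflection representation, so it is a sum of rational
representations of dimensions $7$ and $21$. As a representation of
$\Gal(k(u))$, it is induced from the character of an extension
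$k(x,\sqrt{\delta})/k(x)$ with $\delta\in k[x]$ squarefree.

Let $s$ be an inertia generator. The point of the $x$-line that belongs to
a cycle of $s$ of length $j$ ramifies in $k(x,\sqrt\delta)$ if and only if
$s^j$ acts as $-1$ on the lines of this cycle. This cannot happen when $j$
is the order of $s$. No two of the $28$ lines are orthogonal, so $s$ acts
by the same sign on all the lines that it fixes. Thus over each of $u=0$
and $u=1$, either all or none of the four simple points are roots of
$\delta$. The only other possible root is $x=-1/2$. Modulo squares,
$\delta$ is therefore a product of some of
$$(2x+1)\varphi,\qquad(2x+1)(\varphi-1),\qquad2x+1.$$
So it equals $r(\varphi)$ or $(2x+1)r(\varphi)$ modulo squares, for some
$r\in k(u)$. In the first case $\Theta_0$ would be a twist of the
permutation representation, whose constituents have dimensions $1$ and
$27$. So the second case holds.

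Take $2x+1$ as the coordinate in \S\ref{signed}. We have shown that
$\Theta_\varphi$ is a twist of $\Theta_0$ by a character of order at most
$2$. Lemma \ref{conv} applies with $e=2$, and gives
$2\dim A_i\ge7-4>0$ for $i=1,2$.

\emph{Case} (iii). The decomposition found in (ii) for $k=\Q$ specializes
to every $t\in\Q\setminus\{0,1\}$. By Hilbert's irreducibility theorem,
infinitely many of these specializations preserve the Galois group. \qed

\end{document}
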